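# Second-order transverse Hamiltonian analysis of open quantum stochastic systems and the local suboptimality of linear coherent filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether a weak nonlinearity can improve a linear coherent quantum filter for a linear quantum plant. The transverse Hamiltonian technique has so far given formal first variations of the mean square cost, and these vanish at an optimal linear filter. For stable open quantum harmonic oscillators and a class of Weyl perturbations, we prove that the infinite-horizon cost has a convergent power series. We compute its second variation with respect to the Hamiltonian and split it into finite-dimensional quadratic forms, one for each polynomial degree. This gives an exact second-order test. We then exhibit, in every even order, an open family of filtering problems in which the globally optimal linear filter of the plant's order is a saddle point of infinite index. An arbitrarily weak trigonometric perturbation of its Hamiltonian outperforms every linear filter of that order, even when linear filters may use any number of auxiliary vacuum inputs.

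## I. INTRODUCTION

A coherent quantum filter is an open quantum system which receives the output field of a plant and tracks the plant variables without measurement. Both systems obey Hudson–Parthasarathy quantum stochastic differential equations (QSDEs) [8]. When the plant is an open quantum harmonic oscillator (OQHO), the filter is usually sought among OQHOs too [5], [6], as is the controller in coherent LQG control [7]. Optimization over such a parametric family cannot reveal whether a nonlinear device would do better.

Vladimirov [1], [3] introduced the transverse Hamiltonian in order to address this question. It describes the first-order response of the system to perturbations of its Hamiltonian and coupling operators. The resulting formula for an infinite-horizon cost is formal, since the existence and interchange of the limits are assumed. The method was used in [2] to show that a filter which is stationary among linear filters is also stationary under Weyl variations. This property is called local sufficiency of linear filters in [2]. First-order corrections of invariant states were computed in [4]. None of these results decides whether an optimal linear filter is a local minimum in the nonlinear class.

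We show that it need not be. The contributions are as follows.

1. The transverse Hamiltonian expansion of the cost converges to all orders for Weyl perturbations whose transverse Hamiltonian has bounded coefficients (Theorem 1).
2. The second variation with respect to the Hamiltonian is a sum of explicit quadratic forms indexed by degree. It is nonnegative if and only if each of these forms is (Theorem 2). Their high-degree asymptotics give simple tests for a saddle point (Theorem 3).
3. In the filtering problem of [1], [2], a weakly nonlinear filter can be strictly better than the *globally* optimal linear filter of the same order, even when that order equals the order of the plant (Theorem 4, the main result).

Several tools come from earlier work. The interaction picture below is the cocycle perturbation of [9], [10]. Perturbative relaxation results for oscillators with small anharmonic potentials appear in [11], [12], and evolution equations for quasi-characteristic functions in [4]. The splitting by degree is a form of the Wick decomposition [13]. The first-order conditions used in Lemma 1 are those of [2], [5].

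Section II fixes notation, and Section III describes the systems and perturbations. Section IV proves convergence of the expansion. Section V computes the second variation, which Section VI specializes to filtering. Section VII proves the main result, and Section VIII concludes.

## II. PRINCIPAL NOTATION

The symbols $(\cdot)^{\rm T}$ and $(\cdot)^*$ denote the transpose and the conjugate transpose, and $\langle M,N\rangle:={\rm Tr}(M^*N)$. For an operator $\sigma$, we write ${\rm Im}\,\sigma:=(\sigma-\sigma^\dagger)/(2i)$. The quantum expectation is $\mathbf E$. We use

$$
\mathbf J:=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad x_k:=\begin{bmatrix}I_k\\ iI_k\end{bmatrix},\qquad (\mathbf J\otimes I_k)x_k=ix_k,\qquad I+i\mathbf J\otimes I_k=\overline{x_k}\,x_k^{\rm T}.
$$

Tensors of degree $p$ on $\mathbb R^\nu$ are regarded as vectors in $(\mathbb R^\nu)^{\otimes p}$. The Banach space $\mathcal C$ consists of the $C^2$ functions $f:\mathbb R^n\to\mathbb C$ with finite norm $\|f\|:=\max_{j\le2}\sup|\nabla^jf|$. The letter $c$ denotes positive constants whose values may change from line to line.

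## III. OSCILLATORS AND PERTURBATIONS BEING CONSIDERED

Let $X$ be a vector of $n$ self-adjoint variables whose Weyl operators $\mathsf W_u:=e^{iu^{\rm T}X}$ satisfy

$$
\mathsf W_u\mathsf W_v=e^{-iu^{\rm T}\Theta v}\,\mathsf W_{u+v},\qquad u,v\in\mathbb R^n,\tag{1}
$$

where $\Theta$ is real, antisymmetric and nonsingular. The input is a quantum Wiener process $W$ in the vacuum state, with $dW\,dW^{\rm T}=\Omega\,dt$ and $\Omega=I+iJ$. The matrix $J$ is block diagonal, with blocks of the form $\mathbf J\otimes I$.

An OQHO has Hamiltonian $H=\frac12X^{\rm T}RX$ and coupling operators $L=NX$. Its unitary evolution $U$, its variables and its output $Y$ satisfy

$$
dU=-U\big(i(H\,dt+L^{\rm T}dW)+\tfrac12L^{\rm T}\Omega L\,dt\big),\qquad dX=AX\,dt+B\,dW,\qquad dY=CX\,dt+dW,
$$

where $A=2\Theta(R+N^{\rm T}JN)$, $B=2\Theta N^{\rm T}$ and $C=2JN$. In particular, $\Theta C^{\rm T}=-BJ$. We assume that $A$ is Hurwitz and fix $\lambda>0$ with $\|e^{sA}\|\le ce^{-2\lambda s}$.

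The cost is

$$
\mathcal Z:=\lim_{t\to\infty}\mathbf EZ(t),\qquad Z:=\tfrac12X^{\rm T}\Pi X,\qquad \Pi\succcurlyeq0 .
$$

The invariant covariance matrix $\Sigma_+=\Sigma+i\Theta\succcurlyeq0$ and the observability Gramian $P$ solve

$$
A\Sigma_++\Sigma_+A^{\rm T}+B\Omega B^{\rm T}=0,\qquad A^{\rm T}P+PA+\Pi=0.\tag{2}
$$

If $\Sigma u=0$ for a real $u$, then $u^*\Sigma_+u=0$, so $\Theta u=0$ and $u=0$. Hence $\Sigma\succ0$, and $(A,B)$ is controllable.

For any vector $y$, put $y_s:=e^{sA^{\rm T}}y$. By (2), $y_s^*\Sigma_+y_s$ is nonincreasing in $s$. The Cauchy–Schwarz inequality then gives, for complex $y,z$ and $s\ge0$,

$$
|y^*e^{sA}\Sigma_+z|^2\le(y_s^*\Sigma_+y_s)(z^*\Sigma_+z)\le(y^*\Sigma_+y)(z^*\Sigma_+z).\tag{3}
$$

A *Weyl variation* is a bounded self-adjoint operator

$$
K=\int\mathsf W_v\,\kappa(dv),\qquad \kappa(-dv)=\overline{\kappa(dv)},\qquad\int(1+|v|^2)\,|\kappa|(dv)<\infty .
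$$

It is a *trigonometric polynomial* if $\kappa$ has finite support. Let $K$ and the entries of a vector $M$ be Weyl variations, and consider

$$
H\mapsto H+\epsilon\big(K+{\rm Im}(L^{\rm T}\Omega M)\big),\qquad L\mapsto L+\epsilon M.\tag{4}
$$

By [1, Theorem 1], the transverse Hamiltonian of (4) satisfies $dQ=K\,dt+M^{\rm T}dW$, where $K$ and $M$ evolve under the unperturbed flow. The QSDE

$$
dV=-\big(i\epsilon\,dQ+\tfrac12\epsilon^2M^{\rm T}\Omega M\,dt\big)V,\qquad V(0)=I,\tag{5}
$$

has bounded adapted coefficients and a unique solution, which is unitary [9], [10]. By the Itô product rule, $UV$ satisfies the Hudson–Parthasarathy equation with the energy operators (4). This is the perturbed evolution. For $M=0$, it is the usual perturbation by a bounded Hamiltonian.

## IV. CONVERGENT EXPANSION OF THE AVERAGED COST

The quasi-characteristic function of the perturbed system is

$$
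\varphi_t(u):=\mathbf E\big(V(t)^\dagger e^{iu^{\rm T}X(t)}V(t)\big),
$$

where $X(t)$ is the unperturbed process. We assume that $\varphi_0\in\mathcal C$, which holds for every Gaussian initial state. Put

$$
g_s(u):=\exp\Big(-\tfrac12\int_0^s|B^{\rm T}u_r|^2dr\Big),\qquad g(u):=e^{-u^{\rm T}\Sigma u/2}=g_s(u)\,g(u_s).
$$

For each $u$, consider the operator

$$
\epsilon\big(i[K,\mathsf W_u]+\mathsf W_u\,u^{\rm T}B\Omega M-M^{\rm T}\Omega B^{\rm T}u\,\mathsf W_u\big)
+\epsilon^2\big(M^{\rm T}\Omega\,\mathsf W_uM-\tfrac12M^{\rm T}\Omega M\,\mathsf W_u-\tfrac12\mathsf W_u\,M^{\rm T}\Omega M\big).\tag{6}
$$

By (1), it is an integral of Weyl operators $\mathsf W_y$. Replacing each $\mathsf W_y$ in this integral by $f(y)$ defines $(\mathcal D_\epsilon f)(u)$. The phases arising from (1) have $u$-derivatives controlled by the moments of the measures. Thus, for $|\epsilon|\le1$,

$$
(\mathcal D_\epsilon f)(u)=\epsilon\big(h_0(u)+u^{\rm T}Bh_1(u)\big),\qquad h_0(0)=0,\qquad\|h_0\|+\|h_1\|\le c\|f\|.\tag{7}
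$$

The last bound also holds with supremum norms. Finally, define

$$
(\mathcal R_\epsilon f)(u):=\int_0^\infty g_s(u)\,(\mathcal D_\epsilon f)(u_s)\,ds .
$$

**Theorem 1.** *There is $\epsilon_0>0$ such that, for $|\epsilon|<\epsilon_0$,*

$$
\|\varphi_t-\varphi_\infty\|=O(e^{-\lambda t}),\qquad\varphi_\infty:=\sum_{j\ge0}\mathcal R_\epsilon^{\,j}g,
$$

*where the series converges in $\mathcal C$. The perturbed cost exists, is independent of the initial state, and equals*

$$
\mathcal Z(\epsilon)=-\tfrac12\langle\Pi,\nabla^2\varphi_\infty(0)\rangle .\tag{8}
$$

*It is analytic in $\epsilon$, and differentiation in $\epsilon$ of any order commutes with the limit $t\to\infty$.*

*Proof.* Fix $t$ and $u$. For $0\le r\le t$, we have $d(u_{t-r}^{\rm T}X(r))=u_{t-r}^{\rm T}B\,dW$. Hence the bounded process

$$
m(r):=g_{t-r}(u)\exp\big(iu_{t-r}^{\rm T}X(r)\big)
$$

satisfies $dm=im\,u_{t-r}^{\rm T}B\,dW$. By (5) and the Itô rule, the drift of $V^\dagger mV$ is $g_{t-r}(u)V^\dagger\sigma V$, where $\sigma$ is the operator (6) at the point $u_{t-r}$ and time $r$. Averaging gives

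$$
\varphi_t(u)=g_t(u)\varphi_0(u_t)+\int_0^tg_s(u)\,(\mathcal D_\epsilon\varphi_{t-s})(u_s)\,ds.\tag{9}
$$

Since $|B^{\rm T}u_s|^2g_s=-2\partial_sg_s$, the Cauchy–Schwarz inequality yields

$$
\int_0^t|B^{\rm T}u_s|\sqrt{g_s(u)}\,ds\le\sqrt{2t}.\tag{10}
$$

By (7) and (10), the integral operator in (9) is a contraction in the supremum norm on short time intervals. Stepping through such intervals shows that (9) has at most one bounded solution.

The Gaussian $g_s$ has covariance matrix at most $\Sigma$, so $|\nabla^jg_s|\le c\sqrt{g_s}$ for $j\le2$. Controllability gives $|u|\sqrt{g_s(u)}\le c$ for $s\ge1$. If $h(0)=0$, then $|h(u_s)|\le ce^{-2\lambda s}|u|\,\|h\|$, and each derivative of $u\mapsto h(u_s)$ carries a factor $e^{-2\lambda s}$. Therefore

$$
\|g_s\cdot h(e^{sA^{\rm T}}\cdot)\|\le ce^{-2\lambda s}\|h\|\qquad\text{whenever }h(0)=0.\tag{11}
$$

Applying (11) to $h_0$ and the Leibniz rule to the other term in (7), we obtain, for $j\le2$,

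$$
\big|\nabla^j\big(g_s(u)(\mathcal D_\epsilon f)(u_s)\big)\big|\le|\epsilon|\,\|f\|\,w(s,u),\qquad w(s,u):=c\big(e^{-2\lambda s}+|B^{\rm T}u_s|\sqrt{g_s(u)}\big).
$$

The constant $c_0:=\sup_u\int_0^\infty e^{\lambda s}w(s,u)\,ds$ is finite. Indeed, (10) applies on $[0,1]$, and $w\le ce^{-2\lambda s}$ for $s\ge1$.

Take $\epsilon_0:=\min(1,1/c_0)$. Then $\|\mathcal R_\epsilon\|\le c_0|\epsilon|<1$, so $\varphi_\infty$ is well defined and $\varphi_\infty=g+\mathcal R_\epsilon\varphi_\infty$. In terms of $\psi_t:=\varphi_t-\varphi_\infty$, equation (9) becomes

$$
\psi_t(u)=g_t(u)(\varphi_0-g)(u_t)-\int_t^\infty g_s(u)(\mathcal D_\epsilon\varphi_\infty)(u_s)\,ds+\int_0^tg_s(u)(\mathcal D_\epsilon\psi_{t-s})(u_s)\,ds .
$$

The first two terms are $O(e^{-\lambda t})$ in $\mathcal C$. The last is a contraction in the norm $\sup_te^{\lambda t}\|\psi_t\|$. Hence there is a solution with this norm finite, and by uniqueness it is the actual $\varphi_t-\varphi_\infty$.

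The restriction of $\varphi_t$ to a line through the origin is a classical characteristic function of class $C^2$. Thus the second moments are finite and $\mathbf EZ(t)=-\frac12\langle\Pi,\nabla^2\varphi_t(0)\rangle$, which proves (8).

The operator $\mathcal D_\epsilon$ is polynomial in $\epsilon$, and all the estimates hold locally uniformly for complex $|\epsilon|<\epsilon_0$. The remaining claims follow from Cauchy's formula. ∎

For the perturbations (4), Theorem 1 justifies the interchange of limits assumed in [1, Section VII]. From now on $M=0$, because Hamiltonian variations will suffice to defeat the linear filters.

## V. SECOND VARIATION OF THE COST

Suppose the last $\nu$ entries of $X$ form a subsystem $\xi$, such as a filter or a feedback controller. Let $\Theta$ be block diagonal with $\Theta_{22}=\Lambda$. We take $K$ to depend on $\xi$ only, and identify $v\in\mathbb C^\nu$ with $(0,v)\in\mathbb C^n$.

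Stationarity of the cost under quadratic variations of the Hamiltonian of $\xi$ means that

$$
\Xi:=\Lambda(P\Sigma)_{22}\quad\text{is antisymmetric};\tag{12}
$$

see [2] or the proof of Lemma 1 below. Define

$$
G(s):=(e^{sA}\Sigma_+)_{22},\qquad F(s):=i\Lambda(Pe^{sA}\Sigma_+)_{22}.
$$

Under (12), $F(0)=\Lambda P_{22}\Lambda^{\rm T}+i\Xi$ is Hermitian. For a real symmetric tensor $\tau$ of degree $p$, put

$$
q_p(\tau):=\frac4{(p-1)!}\,{\rm Re}\int_0^\infty\tau^{\rm T}\big(F(s)\otimes G(s)^{\otimes(p-1)}\big)\tau\,ds .\tag{13}
$$

**Theorem 2.** *Under (12), every Weyl variation $K$ of $\xi$ satisfies $\mathcal Z(\epsilon)=\mathcal Z(0)+\epsilon^2\mathcal Z_2(K)+O(\epsilon^3)$, where*

$$
\mathcal Z_2(K)=\sum_{p\ge1}q_p(K_p),\qquad K_p:=\int(iv)^{\otimes p}g(v)\,\kappa(dv).\tag{14}
$$

*The form $\mathcal Z_2$ is nonnegative if and only if every $q_p$ is nonnegative. If infinitely many $q_p$ take negative values, then $\mathcal Z_2$ has infinite index: it is negative definite on spaces of trigonometric polynomials of arbitrarily large dimension.*

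*Proof.* For $M=0$, we have $\mathcal R_\epsilon=\epsilon\mathcal R$ and $\mathcal D_\epsilon=\epsilon\mathcal D$, where

$$
(\mathcal Df)(u)=2\int\sin(v^{\rm T}\Theta u)f(u+v)\,\kappa(dv).
$$

Since $(\mathcal Df)(0)=0$ and $\nabla g_s(0)=0$, the Hessian of $g_s(u)(\mathcal Df)(u_s)$ at $u=0$ is $e^{sA}\nabla^2(\mathcal Df)(0)e^{sA^{\rm T}}$. Integration over $s$ gives

$$
-\tfrac12\langle\Pi,\nabla^2(\mathcal Rf)(0)\rangle=-\tfrac12\langle P,\nabla^2(\mathcal Df)(0)\rangle=-2\int u^{\rm T}\Theta P\,\nabla f(u)\,\kappa(du).\tag{15}
$$

Write $\tilde\kappa:=g\kappa$. With $f=g$, formula (15) shows that the coefficient of $\epsilon$ is $2\int u^{\rm T}\Xi u\,\tilde\kappa(du)=0$.

The coefficient of $\epsilon^2$ is (15) with $f=\mathcal Rg$. From $g_s(u)g(u_s+v)=g(u)g(v)e^{-u_s^{\rm T}\Sigma v}$, we get

$$
(\mathcal Rg)(u)=2g(u)\int_0^\infty\!\!\int{\rm Im}\exp(-u^{\rm T}e^{sA}\Sigma_+v)\,\tilde\kappa(dv)\,ds .
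$$

On substitution into (15), the term containing $\nabla g$ vanishes, again by (12). The other term is

$$
\mathcal Z_2(K)=-4\int_0^\infty\!\!\iint{\rm Re}\big(u^{\rm T}F(s)v\;e^{-u^{\rm T}G(s)v}\big)\,\tilde\kappa(du)\,\tilde\kappa(dv)\,ds.\tag{16}
$$

By (3), $g(u)g(v)\exp|u^{\rm T}e^{sA}\Sigma_+v|\le1$. Also $|u^{\rm T}F(s)v|\le ce^{-2\lambda s}|u||v|$. These bounds, and the analogous bound on $e^{sA}\Sigma_+v$, justify differentiation under the integral and termwise expansion of the exponential in (16). The tensors $K_p$ are real, and $\int u^{\otimes p}\tilde\kappa(du)=(-i)^pK_p$. This gives (14).

It remains to isolate one degree. Every real symmetric tensor has the form $\tau=\sum_lt_lw_l^{\otimes p}$ with real $t_l$ and $w_l$. Define a finitely supported measure $\kappa=\tilde\kappa/g$ by

$$
\int e^{iv^{\rm T}y}\,\tilde\kappa(dv)=\frac1{p!}\sum_lt_l\Big(\frac{\sin(\delta w_l^{\rm T}y)}{\delta}\Big)^p .
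$$

Then $K_j=0$ for $j<p$, $K_p=\tau$, and $|K_j|\le\delta^{-p}(c\delta)^j$ for $j>p$.

The bilinear form of $q_j$ has norm at most $c^j/(j-1)!$. Hence $\mathcal Z_2(K)\to q_p(\tau)$ as $\delta\to0$. For the same reason, the mixed terms between polynomials constructed for different degrees tend to zero. Both remaining assertions follow. ∎

The form $q_2$ is the Hessian for quadratic Hamiltonians, so it is controlled by linear optimization. The forms with $p\ge3$ impose new conditions, whose behaviour for large $p$ we now determine.

Call $z\in\mathbb C^\nu$ *amplifying* if $iz^*\Lambda z>0$. This means that $z^{\rm T}\xi$ is a multiple of a creation operator. Put

$$
\beta(s):=z^*F(s)z,\qquad\gamma(s):=z^*G(s)z,\qquad\zeta:=-\dot\gamma(0)/\gamma(0).
$$

**Theorem 3.** *Assume (12), and let $z$ be amplifying with ${\rm Re}\,\zeta>0$. Then $\mathcal Z_2$ has infinite index in each of the following cases:*

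*(i) $\beta(0)<0$;*

*(ii) $\beta(0)=0$ and ${\rm Re}\big(\dot\beta(0)/\zeta^2\big)<0$.*

*Proof.* For $\tau_p:=z^{\otimes p}+\bar z^{\otimes p}$, the integrand in (13) is

$$
\sum_{y,y'\in\{z,\bar z\}}\big(y^*F(s)y'\big)\big(y^*G(s)y'\big)^{p-1}.
$$

The number $\gamma_-:=\bar z^*G(0)\bar z=\gamma(0)-2iz^*\Lambda z$ lies in $[0,\gamma(0))$. By (3), the three terms other than $y=y'=z$ have integrals of order $(\gamma_-\gamma(0))^{(p-1)/2}$. They are exponentially small relative to $\gamma(0)^{p-1}$.

The function $z_s^*\Sigma_+z_s$ is nonincreasing and decays exponentially. Its derivative at $s=0$ is $-2\gamma(0){\rm Re}\,\zeta<0$. Hence (3) implies $|\gamma(s)|\le\gamma(0)e^{-cs}$ for all $s\ge0$ and some $c>0$.

Substitute $s=t/p$. Then $(\gamma(t/p)/\gamma(0))^{p-1}\to e^{-\zeta t}$, with modulus at most $e^{-ct/2}$ for $p\ge2$. Since $\beta$ is bounded and Lipschitz, dominated convergence gives

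$$
\int_0^\infty\beta(s)\Big(\frac{\gamma(s)}{\gamma(0)}\Big)^{p-1}ds=
\begin{cases}\dfrac{\beta(0)}{p\zeta}+o(p^{-1})&\text{in general},\\[2mm]\dfrac{\dot\beta(0)}{p^2\zeta^2}+o(p^{-2})&\text{if }\beta(0)=0.\end{cases}
$$

In both cases (i) and (ii), $q_p(\tau_p)<0$ for all large $p$. Theorem 2 completes the proof. ∎

## VI. MEAN SQUARE OPTIMAL COHERENT QUANTUM FILTERING PROBLEM

Now let $(A,B,C,\Theta)$ describe a plant. The filter has $\nu$ variables $\xi$ with a nonsingular commutation matrix $\Lambda$, and a Hamiltonian $\Gamma$. It is coupled to $Y$ by operators $\Phi$. It is also coupled by $\Psi=N_2\xi$ to its own vacuum input $\omega$, whose Itô matrix is $\mho=I+iJ_\omega$.

The cascade has Hamiltonian $H+\Gamma+\Phi^{\rm T}JL$ and coupling operators $(L+\Phi,\Psi)$ [1], [14]. The problem is

$$
\mathcal Z:=\tfrac12\lim_{t\to\infty}\mathbf E\big((SX-T\Psi)^{\rm T}(SX-T\Psi)\big)\longrightarrow\min_{\Gamma,\Phi},\tag{17}
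$$

with $S$, $T$, $\Psi$ and all dimensions fixed. This is the problem of [1, Section VIII] with $T_1=0$ and $T_2=T$. It is also an instance of the problem in [2].

A *linear filter* has $\Gamma=\frac12\xi^{\rm T}R_1\xi$ and $\Phi=N_1\xi$. It satisfies $d\xi=a\xi\,dt+b\,dY+b_\omega d\omega$, where $b=2\Lambda N_1^{\rm T}$, $b_\omega=2\Lambda N_2^{\rm T}$ and

$$
a=2\Lambda R_1-\tfrac12\big(bJb^{\rm T}+b_\omega J_\omega b_\omega^{\rm T}\big)\Lambda^{-1}.\tag{18}
$$

The free parameters are $R_1$ and $b$. Equivalently, $(a,b)$ ranges over the solutions of

$$
a\Lambda+\Lambda a^{\rm T}+bJb^{\rm T}+b_\omega J_\omega b_\omega^{\rm T}=0.\tag{19}
$$

The cascade is then an OQHO with commutation matrix ${\rm diag}(\Theta,\Lambda)$ and

$$
\mathcal A=\begin{bmatrix}A&0\\bC&a\end{bmatrix},\qquad\mathcal B=\begin{bmatrix}B&0\\b&b_\omega\end{bmatrix},\qquad\boldsymbol\Omega={\rm diag}(\Omega,\mho).
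$$

When $a$ is Hurwitz, Sections IV and V apply to the variations $\Gamma\mapsto\Gamma+\epsilon K$. From here on, $\Sigma$, $\Sigma_+$ and $P$ refer to the cascade.

Call a conjugate pair of plant channels *idle* if the corresponding rows of $N$ vanish. The filter can use such a pair as an auxiliary vacuum input. Suppose there are $l$ idle pairs, with commutation matrix $J_0=\mathbf J\otimes I_l$, and let $b_0$ be the corresponding columns of $b$. The columns $z$ of $\frac12\Lambda^{-1}b_0x_l$ specify the jump operators $z^{\rm T}\xi$ of these channels.

**Lemma 1.** *Let a stable linear filter be stationary with respect to $R_1$ and $b$. Then (12) holds, and every column $z$ of $\frac12\Lambda^{-1}b_0x_l$ satisfies*

$$
F(0)z=0,\qquad\beta(0)=0,\qquad\dot\beta(0)=-i\,z^*\Lambda P_{22}\,b_\omega\mho b_\omega^{\rm T}z.\tag{20}
$$

*Proof.* By (2), the first variation of the cost is

$$
\langle P\Sigma,\delta\mathcal A\rangle+\langle P\mathcal B,\delta\mathcal B\rangle=\langle(P\Sigma)_{22},\delta a\rangle+\langle D,\delta b\rangle,\qquad D:=(P\Sigma)_{21}C^{\rm T}+P_{21}B+P_{22}b .
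$$

In view of (18), varying $R_1$ gives $-2\langle\Xi,\delta R_1\rangle=0$, which is (12). Hence $\Upsilon:=\Lambda^{-1}\Xi\Lambda^{-\rm T}$ is antisymmetric, and varying $b$ gives

$$
D=-\Upsilon bJ.\tag{21}
$$

Note that $F(0)=\Lambda(P_{22}+i\Upsilon)\Lambda^{\rm T}$. The idle columns of (21) read $P_{22}b_0=-\Upsilon b_0J_0$. Multiplication by $x_l$ gives $(P_{22}+i\Upsilon)b_0x_l=0$, so $F(0)z=0$.

Next, (2) and $\Theta C^{\rm T}=-BJ$ imply

$$
\begin{aligned}
\dot F(0)&=-i\Lambda\big(P\Sigma_+\mathcal A^{\rm T}+P\mathcal B\boldsymbol\Omega\mathcal B^{\rm T}\big)_{22}\\
&=-F(0)a^{\rm T}-i\Lambda(D+iP_{22}bJ)b^{\rm T}-i\Lambda P_{22}b_\omega\mho b_\omega^{\rm T}\\
&=F(0)\big(\Lambda^{-\rm T}bJb^{\rm T}-a^{\rm T}\big)-i\Lambda P_{22}b_\omega\mho b_\omega^{\rm T}.
\end{aligned}
$$

The last equality uses (21). Since $F(0)$ is Hermitian, $z^*F(0)=0$, and (20) follows. ∎

For one-mode filters, the sign of $\dot\beta(0)$ does not depend on the plant.

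**Corollary 1.** *Let $\nu=2$ and $TN_2\neq0$. Suppose a stable stationary linear filter has an idle channel whose vector $z$ is amplifying, with $\mho b_\omega^{\rm T}z\ne0$ and $|{\rm Im}\,\zeta|<{\rm Re}\,\zeta$. Then its second variation has infinite index.*

*Proof.* For $\nu=2$, condition (12) gives $(P\Sigma)_{22}=\theta I$ with $\theta$ real. Then $F(0)z=0$ becomes $P_{22}\Lambda z=i\theta z$. Consequently,

$$
\theta=-\frac{(\Lambda z)^*P_{22}\Lambda z}{iz^*\Lambda z},\qquad\dot\beta(0)=\theta\,z^*b_\omega\mho b_\omega^{\rm T}z .
$$

If $\theta=0$, the real matrix $P_{22}$ annihilates the independent vectors $\Lambda z$ and $\Lambda\bar z$. This is impossible because $TN_2\ne0$. Thus $\theta<0$ and $\dot\beta(0)<0$. Since ${\rm Re}\,\zeta^{-2}>0$, Theorem 3(ii) applies. ∎

## VII. NONLINEAR FILTERS WHICH OUTPERFORM ALL LINEAR FILTERS OF THE SAME ORDER

We now show that Theorem 3(ii) can apply to the global linear optimum. Fix $k\ge1$ and $l\ge k$, and let $n=\nu=2k$. In this section every $2\times2$ matrix is tensored on the right with $I_k$, and $x:=x_k$.

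**Example 1.** The nominal plant consists of $k$ degenerate parametric amplifiers. It has $k$ active and $l$ idle pairs of channels, with

$$
\Theta=\mathbf J,\quad R=\frac12\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad N=\begin{bmatrix}\mathbf J\\0\end{bmatrix},\qquad\text{so that}\qquad A=-{\rm diag}(1,3),\quad B=\begin{bmatrix}2I&0\end{bmatrix}=-C^{\rm T}.
$$

For $\alpha>0$, take

$$
\Lambda=-\mathbf J,\qquad S={\rm diag}(6,10),\qquad N_2=\frac{\sqrt\alpha}2\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad T=N_2^{-1}.
$$

The estimate in (17) is $\xi$, and $b_\omega=\sqrt\alpha\,{\rm diag}(-1,1)$. Since $b_\omega$ is nonsingular, unstable linear filters have infinite cost. We write $b=\begin{bmatrix}b_1&b_0\end{bmatrix}$. ▲

By the *data* we mean $\alpha$, $R$, $S$ and the active rows of $N$. Their *nominal value* is that of Example 1 with $\alpha=0$.

**Theorem 4.** *For all data with $\alpha>0$ in some neighbourhood of the nominal value, the following hold.*

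*(a) The infimum $\mathcal Z_{\rm lin}$ of (17) over linear filters is attained.*

*(b) At every minimizing linear filter $(\Gamma,\Phi)$, the second variation has infinite index.*

*In particular, there is a trigonometric polynomial $K$ in $\xi$ such that the filter $(\Gamma+\epsilon K,\Phi)$ has cost strictly less than $\mathcal Z_{\rm lin}$ for all sufficiently small $\epsilon\ne0$.*

*Proof.* **Step 1: a lower bound and a trial filter.** With the nominal $S$, put

$$
\mathfrak n:=\begin{bmatrix}Sx\\-x\end{bmatrix}.
$$

The error $SX-\xi$ has commutation matrix $S\Theta S^{\rm T}+\Lambda=59\mathbf J$. Therefore every stable linear filter satisfies the uncertainty relation

$$
\tfrac12\mathbf E|SX-\xi|^2=59k+\tfrac12{\rm Tr}(\mathfrak n^*\Sigma_+\mathfrak n)\ge59k\tag{22}
$$

in its invariant state.

As a trial filter, take $a=-2I$ and $b_1={\rm diag}(-3,5)$. Let $b_0$ equal $\sqrt{11+\alpha}\,I$ on $k$ idle pairs and zero on the others. Condition (19) holds because $4-15+(11+\alpha)-\alpha=0$.

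For the nominal plant and $S$, the error of this filter has drift matrix $-2I$, and its active noise matrix is $2S-b_1=15I$. Its real covariance matrix is thus $\frac14(225+11+2\alpha)I$, and its cost is $k(59+\alpha/2)$. By continuity, the cost of the trial filter tends to $59k$ as the data tend to the nominal value.

**Step 2: nearly optimal filters converge.** Take any sequence of data tending to the nominal value, together with stable linear filters for which $\limsup\mathcal Z\le59k$.

We have $\Sigma_{11}\to{\rm diag}(2,\frac23)$. Since the costs are bounded, so is $\Sigma$. Replacing $S$ by its nominal value therefore changes the cost by $o(1)$. Now (22) and $\Sigma_+\succcurlyeq0$ imply $\Sigma_+\mathfrak n\to0$, that is,

$$
(\Sigma_{11}+i\mathbf J)Sx-\Sigma_{12}x\to0,\qquad\Sigma_{21}Sx-(\Sigma_{22}-i\mathbf J)x\to0 .
$$

A real matrix is determined by its product with $x$. Solving these relations gives

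$$
\Sigma_+\to\Sigma_+^\circ:=\begin{bmatrix}2&i&2&0\\-i&2/3&0&2/3\\2&0&11&-i\\0&2/3&i&17/3\end{bmatrix}\otimes I_k.\tag{23}
$$

The leading $3\times3$ minor of the displayed matrix equals $1$. Hence $\ker\Sigma_+^\circ$ is exactly the range of $\mathfrak n$.

The $(2,1)$ block and the trace of the $(2,2)$ block of the covariance equation are

$$
a\Sigma_{21}+\Sigma_{21}A^{\rm T}+b(C\Sigma_{11}+B^{\rm T})=0,\qquad
\langle b,b\rangle+\langle b_\omega,b_\omega\rangle=-2{\rm Tr}(a\Sigma_{22}+bC\Sigma_{12}).
$$

The limit of $\Sigma_{21}$ is nonsingular, so the first equation gives $\|a\|\le c(1+\|b\|)$. The second then gives $\|b\|^2\le c(1+\|b\|)$. Thus $(a,b)$ is bounded.

Any limit point of $(a,b)$ satisfies

$$
\mathcal A\Sigma_+^\circ+\Sigma_+^\circ\mathcal A^{\rm T}+\mathcal B\boldsymbol\Omega\mathcal B^{\rm T}=0
$$

with the nominal data. Multiplying by $\mathfrak n^*$ on the left and $\mathfrak n$ on the right shows that $\boldsymbol\Omega\mathcal B^{\rm T}\mathfrak n=0$. Multiplying only on the right then shows that $\Sigma_+^\circ\mathcal A^{\rm T}\mathfrak n=0$. Hence $\mathfrak n^{\rm T}\mathcal A=E\,\mathfrak n^{\rm T}$ for some complex $k\times k$ matrix $E$. In blocks, these relations are

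$$
x^{\rm T}(2S-b_1)x=0,\qquad x^{\rm T}b_0x_l=0,\qquad x^{\rm T}(SA+2b_1)=Ex^{\rm T}S,\qquad x^{\rm T}a=Ex^{\rm T}.
$$

Here $x^{\rm T}Sx=-4I$ and $x^{\rm T}SAx=24I$. The first relation gives $x^{\rm T}b_1x=-8I$. Multiplying the third by $x$ gives $8I=-4E$, so $E=-2I$. The last two relations now determine $a$ and $b_1$. Together with (19), we conclude that every limit point satisfies

$$
a=-2I,\qquad b_1={\rm diag}(-3,5),\qquad b_0J_0b_0^{\rm T}=11\mathbf J,\qquad x^{\rm T}b_0x_l=0.\tag{24}
$$

**Step 3: the minimum is attained.** Step 2 implies, by contradiction, that there are $\delta>0$ and $c$ with the following property. For data within $\delta$ of the nominal value, every linear filter of cost at most $59k+\delta$ has $\|a+2I\|\le1$ and $\|b\|\le c$.

On this compact set of solutions of (19), $a$ is Hurwitz and the cost is continuous. After shrinking the neighbourhood, the trial filter has cost below $59k+\delta$. This proves (a). Every minimizer is stationary, because stability is an open condition on $(R_1,b)$.

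**Step 4: the minimizers are saddle points.** Suppose (b) fails along a sequence of data tending to the nominal value, with $\alpha>0$. By Step 1, the offending minimizers satisfy the hypothesis of Step 2. Pass to a subsequence along which $b_0$ converges.

Its limit is nonzero by (24), so some column $z$ of $\frac12\Lambda^{-1}b_0x_l$ has a nonzero limit. We have $\ker x^{\rm T}={\rm range}\,x$ and $\Lambda^{-1}x=ix$. The last relation in (24) therefore shows that, after rescaling $z$ by a constant, $z\to xw$ for some unit vector $w\in\mathbb C^k$.

Since $i\Lambda x=x$, we get $iz^*\Lambda z\to2$. Thus $z$ is eventually amplifying. From (23) and (24),

$$
\gamma(0)\to11+\tfrac{17}3+2=\tfrac{56}3,\qquad
\dot\gamma(0)=z^*\big(bC\Sigma_{12}+aG(0)\big)z\to12-\tfrac{20}3-\tfrac{112}3=-32,
$$

and hence $\zeta\to12/7$.

The equation $a^{\rm T}P_{22}+P_{22}a+I=0$ gives $P_{22}\to I/4$. By Lemma 1, $\beta(0)=0$ exactly. With $\mho=\bar xx^{\rm T}$, the same lemma gives

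$$
\frac{\dot\beta(0)}\alpha\to-\frac14\,\big|x^{\rm T}{\rm diag}(-1,1)\,xw\big|^2=-1 .
$$

Thus ${\rm Re}\,\zeta>0$ and ${\rm Re}(\dot\beta(0)/\zeta^2)<0$ for all sufficiently late terms of the sequence. Theorem 3(ii) gives infinite index for these terms, a contradiction. This proves (b).

Finally, choose a trigonometric polynomial $K$ with $\mathcal Z_2(K)<0$. By Theorems 1 and 2, the perturbed filter has a well-defined cost

$$
\mathcal Z_{\rm lin}+\epsilon^2\mathcal Z_2(K)+O(\epsilon^3),
$$

which is less than $\mathcal Z_{\rm lin}$ for all small $\epsilon\ne0$. ∎

The advantage is not caused by a shortage of noise channels. Both the cost of a linear filter and the constraint (19) depend on $b_0$ only through $b_0(I+iJ_0)b_0^{\rm T}$. Every positive semidefinite Hermitian matrix of order $\nu$ has this form when $l=\nu$. Hence $\mathcal Z_{\rm lin}$ is the same for all $l\ge\nu$. Taking $l=\nu$ in Theorem 4 gives a nonlinear filter which beats all linear filters of order $\nu$ with any number of auxiliary vacuum inputs.

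The proof also identifies the improving directions. They are trigonometric approximations of the Wick-ordered multiphoton Hamiltonians $(z^{\rm T}\xi)^p+(z^*\xi)^p$ for large $p$. Here $z^{\rm T}\xi$ is the jump operator of an amplifying channel which the optimal linear filter already uses.

## VIII. CONCLUSION

We have extended the transverse Hamiltonian technique from a formal first variation to a convergent expansion for Weyl perturbations of stable oscillators. We have also characterized nonnegativity of the second variation with respect to the Hamiltonian. The resulting test shows that the first-order local sufficiency of linear coherent filters does not extend to local optimality. In every even order there is an open family of linear plants for which arbitrarily weak nonlinearities outperform the best linear filter of that order.

The comparison is made at fixed filter order, as in [1], [2]. We have not estimated the largest achievable improvement. Coupling variations whose transverse Hamiltonian has unbounded coefficients lie outside Theorem 1, and they are not needed for Theorem 4.
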